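\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}

\title[Frobenius as a noncommutative resolution]{On Frobenius as a noncommutative resolution of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a hypersurface singularity over an algebraically closed field of characteristic $p$. Toda and Yasuda proposed the rings $\End_R(F^e_*R)$ as canonical noncommutative resolutions and showed that they have finite global dimension for large $e$ if $R$ is of type $A_1$ and $p$ is odd. We prove this for all simple singularities of dimension at least two when $p\geq7$, by showing that every indecomposable maximal Cohen--Macaulay module is a summand of $F^e_*R$. Conversely, no other isolated hypersurface singularity of even dimension or of multiplicity two has this property. The theorem fails for $E_8$ in characteristics $3$ and $5$, in every dimension at least two.
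\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Simple singularities}

Let $k$ be an algebraically closed field. By a hypersurface of dimension $d$ we mean a ring $R=k[[x_0,\dots,x_d]]/(f)$, where $f$ is non-zero and not a unit. If the characteristic is $0$ or at least $7$, the simple hypersurface singularities of dimension $d\geq1$ are those given by
\begin{equation}\label{eq:ADE}
g(x,y)+t_1^2+\dots+t_{d-1}^2, \tag{$\star$}
\end{equation}
where $g$ is one of the following, see \cite{GK}:
$$A_n:\ x^2+y^{n+1}\ (n\geq1),\qquad D_n:\ x^2y+y^{n-1}\ (n\geq4),$$
$$E_6:\ x^3+y^4,\qquad E_7:\ x^3+xy^3,\qquad E_8:\ x^3+y^5.$$
We call the subscript the rank of the singularity. These rings are singled out by their maximal Cohen--Macaulay (MCM) modules, as was shown by Kn\"orrer, Buchweitz--Greuel--Schreyer and Greuel--Kr\"oning (\cite{Kn}, \cite{BGS}, \cite{GK}):

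\begin{MainThm}\label{A}
A singular hypersurface of positive dimension has finitely many indecomposable MCM modules if and only if it is simple.
\end{MainThm}

An MCM module is a \emph{representation generator} if every indecomposable MCM module is a summand of it. Its endomorphism ring is then a noncommutative resolution of $R$, in the sense that it has finite global dimension. This goes back to Auslander, and the following form is due to Iyama and Leuschke (\cite{Iy}, \cite{Le}):

\begin{MainThm}\label{B}
If $M$ is a representation generator over a complete Cohen--Macaulay local ring $R$ of dimension $d\geq2$, then $\End_R(M)$ has global dimension $d$.
\end{MainThm}

\subsection*{The Frobenius}

Suppose from now on that $k$ has characteristic $p>0$, and let $q=p^e$ with $e\geq1$. Every hypersurface then carries a distinguished MCM module, the Frobenius direct image $F^e_*R$. We set
$$\Lambda_e(R):=\End_R(F^e_*R)\cong\End_{R^q}(R).$$
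The union of the rings $\End_{R^q}(R)$ is the ring of differential operators $D_R$.

Toda and Yasuda \cite{TY} put forward $\Lambda_e(R)$ as a canonical noncommutative resolution. This raises the problem of finding the singularities for which its global dimension is finite for large $e$. They proved finiteness for unibranch curves, for tame quotient singularities and for type $A_1$ in odd characteristic. It has since been established for $F$-regular surfaces (\cite{HS}, \cite{Ha}), for normal toric rings (\cite{FMS}, see also \cite{SV}) and for the cone over $\mathrm{Gr}(2,n)$ when $p\geq n-2$ (\cite{RSV}). To our knowledge, the simple singularities other than $A_1$ had remained open in every dimension $d\geq3$. Our first result treats them all.

\begin{MainThm}\label{C}
Let $R$ be a singularity \eqref{eq:ADE} of dimension $d\geq2$ and rank $n$. Suppose that $p\geq3$ in types $A$ and $D$, that $p\geq5$ in types $E_6$ and $E_7$, and that $p\geq7$ in type $E_8$. If $q>n$, then $F^e_*R$ is a representation generator and $\Lambda_e(R)$ has global dimension $d$.
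\end{MainThm}

There is a converse, so that the problem is solved for isolated double points and for isolated hypersurface singularities of even dimension.

\begin{MainThm}\label{D}
Let $p\geq7$ and let $R$ be an isolated hypersurface singularity of dimension $d\geq2$. Suppose that $d$ is even or that $R$ has multiplicity two. The following are equivalent:
\begin{enumerate}
\item $\Lambda_e(R)$ has finite global dimension for some $e$;
\item $\Lambda_e(R)$ has global dimension $d$ for all large $e$;
\item $R$ is simple.
\end{enumerate}
\end{MainThm}

Kn\"orrer's functors compare the MCM modules of $f$ with those of $f+t^2$, but they do not match the two Frobenius direct images. We therefore consider all the modules $F^e_*(S/f^a)$ with $1\leq a\leq q$ at once, where $S$ is the ambient power series ring. We show that together they govern the Frobenius summands of $f+t_1^2+\dots+t_r^2$ as soon as $r\geq2$ (Theorem \ref{thm:criterion}). Theorem \ref{C} then follows by going down from the surface to the curve, and back up to any dimension. The comparison does not require the singularity to be isolated, and it also gives the following.

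\begin{MainThm}\label{E}
Let $p$ be odd, let $f$ be a non-zero non-unit of a power series ring $S$ over $k$, and let $R_r=S[[t_1,\dots,t_r]]/(f+t_1^2+\dots+t_r^2)$. For fixed $e$, the finiteness of the global dimension of $\Lambda_e(R_r)$ does not depend on $r\geq2$. If $f$ is a monomial, it holds for all large $e$.
\end{MainThm}

\subsection*{Further comments}

\subsubsection*{Relation to earlier work}
For $d=2$ and large $e$, Theorem \ref{C} is due to Toda and Yasuda in the tame case and to Hara and Sawada \cite{HS} in general. We reprove it by the method of Smith and Van den Bergh \cite{SVdB} in order to get the bound $q>n$. The matrix factorisations defining $F^e_*(S/f^a)$ were used by Alhazmy and Katzman \cite{AK} to decompose the Frobenius direct images of $f+uv$ and $f+t^2$. The calculus of Jordan blocks in Subsection \ref{ss:thick} is that of Han and Monsky \cite{HM}. For recent work on the numerical Frobenius invariants of simple singularities, see \cite{CR}.

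The converse in Theorem \ref{D} rests on the periodicity of the Auslander--Reiten translation. This periodicity is known to obstruct cluster tilting in even dimension (\cite{BIKR}), and Dao \cite{Da} showed that isolated hypersurface singularities of even dimension at least four have no noncommutative crepant resolution. No crepancy is assumed here.

\subsubsection*{Small characteristics}
A restriction on $p$ is necessary. For $E_8$ and $p=3$ or $5$, the global dimension is infinite for all $e$ and all $d\geq2$, see Example \ref{ex:E8}. We do not give a complete classification for $p\leq5$.

\subsubsection*{Odd dimension}
Our method does not decide the case of isolated singularities of odd dimension $d\geq3$ and multiplicity at least three. The cone over a smooth cubic surface is the first example.

\section{Frobenius summands and sums of squares}

\subsection{Kn\"orrer's functors}

Modules are finitely generated. For a module $M$, we write $\add M$ for the category of summands of finite direct sums of copies of $M$. Our rings being complete, the Krull--Schmidt theorem holds.

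Let $R$ be a hypersurface. The stable category $\sCM(R)$ has the MCM modules as objects, and its morphism spaces $\sHom$ are obtained by dividing out the maps that factor through a free module. Two MCM modules are isomorphic in $\sCM(R)$ if and only if they agree up to free summands. This category is triangulated, its suspension is inverse to the syzygy functor $\Omega$, and it is equivalent to the quotient of the bounded derived category by the perfect complexes (\cite{Bu}). Moreover $\Omega^2\cong\mathrm{id}$ (\cite{Ei}).

\begin{defi}
Let $S$ be a power series ring over $k$ and let $f\in S$ be a non-zero non-unit. For $r\geq0$, we set
$$R_r:=S[[t_1,\dots,t_r]]/(f+t_1^2+\dots+t_r^2).$$
Whenever these rings appear, $p$ is assumed to be odd.
\end{defi}

The ring $R_0=S/(f)$ is the quotient of $R_r$ by the regular sequence $t_1,\dots,t_r$. Hence the functor $R_0\otimes^L_{R_r}-$ and the restriction of scalars both preserve bounded complexes and perfect complexes. They induce exact functors
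$$\rho:\sCM(R_r)\to\sCM(R_0),\qquad \iota:\sCM(R_0)\to\sCM(R_r).$$
For an MCM module $N$ we have $\rho N=N/(t_1,\dots,t_r)N$. By the self-duality of the Koszul complex, $R\Hom_{R_r}(R_0,-)\cong (R_0\otimes^L_{R_r}-)[-r]$. The usual adjunctions pass to the quotient categories and give natural isomorphisms
\begin{equation}\label{eq:adj}
\sHom(\rho N,X)\cong\sHom(N,\iota X),\qquad \sHom(X,\rho N)\cong\sHom(\Omega^r\iota X,N).
\end{equation}

\begin{prop}\label{prop:Kn}
Let $r\geq1$, let $X$ be in $\sCM(R_0)$ and let $N$ be in $\sCM(R_r)$. Then
$$\rho\iota X\cong(X\oplus\Omega X)^{\oplus2^{r-1}},\qquad \iota\rho N\cong(N\oplus\Omega N)^{\oplus2^{r-1}}.$$
\end{prop}

\begin{proof}
For $r=1$, these are Kn\"orrer's formulae for the double branched cover (\cite{Kn}, see also \cite[Chapter 8]{LW}). They are stated there for the functor $\Omega\iota$, which makes no difference since $\Omega^2\cong\mathrm{id}$. In general, $\rho$ and $\iota$ are composites of $r$ such functors, and these commute with $\Omega$. One concludes by induction.
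\end{proof}

\subsection{Double points}

\begin{lmm}\label{lmm:Omega}
Let $R$ be a hypersurface of multiplicity two, or one of the rings $R_r$ with $r\geq1$. Then $\Omega F^e_*R\cong F^e_*R$ in $\sCM(R)$.
\end{lmm}

\begin{proof}
We may write $R=B[z]/(z^2+az+b)$, where $B$ is a power series ring and $a,b$ are in its maximal ideal. This is clear for $R_r$. In the first case it follows from Weierstrass preparation, after a linear change of variables. Let $\sigma$ be the $B$-automorphism of $R$ such that $\sigma(z)=-a-z$.

An MCM module $N$ is free over $B$, so the multiplication $R\otimes_BN\to N$ is a surjection from a free $R$-module. The map
$$\kappa:N\to R\otimes_BN,\qquad m\mapsto z\otimes m-1\otimes zm,$$
is a $B$-linear bijection onto its kernel. Using $z\sigma(z)=b$, we find
$$z\kappa(m)=z\otimes\sigma(z)m-1\otimes bm=\kappa(\sigma(z)m).$$
Thus $\Omega N$ is stably isomorphic to the twist of $N$ by $\sigma$. Finally $\sigma(s^qm)=\sigma(s)^q\sigma(m)$ for all $s,m\in R$, so $\sigma$ is an isomorphism from $F^e_*R$ to its twist.
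\end{proof}

\subsection{Direct images of the thickenings}\label{ss:thick}

We fix $q=p^e$.

\begin{defi}
For $0\leq a\leq q$, let $U_a$ be the $S$-module $F^e_*(S/f^a)$. We set $U:=\bigoplus_{a=1}^qU_a$.
\end{defi}

\begin{lmm}\label{lmm:U}
Each $U_a$ is an MCM module over $R_0$. The module $U_q$ is free and non-zero, and $\Omega U_a\cong U_{q-a}$ in $\sCM(R_0)$.
\end{lmm}

\begin{proof}
The element $f$ acts on $U_a$ through $f^q$, hence by zero. The $S$-module $F^e_*S$ is free and $U_a$ is the cokernel of an injective endomorphism of it. So $U_a$ is MCM over $R_0$, and $U_q=F^e_*S/f\cdot F^e_*S$ is free. For the last assertion, apply $F^e_*$ to the exact sequence $0\to S/f^{q-a}\to S/f^q\to S/f^a\to0$.
\end{proof}

Let $\varphi$ be a variable and let $\delta_a$ denote the Jordan block $k[\varphi]/(\varphi^a)$.

\begin{defi}
Let $J_r$ be the $k[\varphi]$-module $k[t_1,\dots,t_r]/(t_1^q,\dots,t_r^q)$, on which $\varphi$ acts by multiplication by $-(t_1^2+\dots+t_r^2)$.
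\end{defi}

Since $q$ is a power of $p$, the module $J_r$ is killed by $\varphi^q$. It is thus a sum of blocks $\delta_a$ with $1\leq a\leq q$.

\begin{lmm}\label{lmm:Jordan}
If $r\geq2$, then each of $\delta_1,\dots,\delta_q$ is a summand of $J_r$.
\end{lmm}

\begin{proof}
Let first $r=2$. Choose $i\in k$ with $i^2=-1$ and set $u=t_1+it_2$, $v=-t_1+it_2$. Then $J_2=k[u,v]/(u^q,v^q)$ and $\varphi$ acts by $uv$. For $|j|<q$, the monomials $u^av^b$ with $a-b=j$ span a summand isomorphic to $\delta_{q-|j|}$.

Let $\varphi$ act on tensor products over $k$ by $\varphi\otimes1+1\otimes\varphi$, and on duals by the opposite of its transpose. Both operations preserve the class of modules killed by $\varphi^q$, and $J_{r+1}=J_r\otimes J_1$. The even powers of $t_1$ span a summand $\delta_h$ of $J_1$, where $h=(q+1)/2$. As $h$ is invertible in $k$, the trace splits off the trivial module from $\delta_h^*\otimes\delta_h$. So for $1\leq b\leq q$, the block $\delta_b$ is a summand of $(\delta_b\otimes\delta_h^*)\otimes\delta_h$. It is then a summand of $\delta_a\otimes\delta_h$ for some $a\leq q$. Hence the assertion for $r$ implies it for $r+1$.
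\end{proof}

\begin{prop}\label{prop:restriction}
Let $r\geq1$ and write $J_r\cong\bigoplus_j\delta_{a_j}$. There is an isomorphism of $R_0$-modules
$$\rho(F^e_*R_r)\cong\bigoplus_jU_{a_j}.$$
In particular $\rho(F^e_*R_r)$ is in $\add U$, and $\add\rho(F^e_*R_r)=\add U$ if $r\geq2$.
\end{prop}

\begin{proof}
We have $\rho(F^e_*R_r)=F^e_*\big(R_r/(t_1^q,\dots,t_r^q)\big)$. Make $S$ into a $k[\varphi]$-algebra by $\varphi\mapsto f$. Then, as $S$-modules,
$$R_r/(t_1^q,\dots,t_r^q)=(S\otimes_kJ_r)/(f\otimes1-1\otimes\varphi)=S\otimes_{k[\varphi]}J_r\cong\bigoplus_jS/f^{a_j}.$$
Applying $F^e_*$ gives the isomorphism. The last assertion follows from Lemma \ref{lmm:Jordan}.
\end{proof}

\subsection{A criterion for Frobenius summands}

\begin{thm}\label{thm:criterion}
Let $r\geq2$ and let $G=F^e_*R_r$.
\begin{enumerate}
\item\label{it:free} The free module $R_r$ is in $\add G$.
\item\label{it:iota} Every MCM module representing $\iota U$ is in $\add G$.
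\item\label{it:crit} An MCM module $N$ over $R_r$ is in $\add G$ if and only if $N/(t_1,\dots,t_r)N$ is in $\add U$.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{it:free}) By Fedder's criterion (\cite{Fe}), the Frobenius of a hypersurface splits if and only if the $(p-1)$-st power of its equation is not in the ideal generated by the $p$-th powers of the variables. Set all the variables except $t_1$ and $t_2$ to zero. In the coordinates used for Lemma \ref{lmm:Jordan}, that power becomes $(uv)^{p-1}$, which is not in $(u^p,v^p)$. So the Frobenius of $R_r$ splits, and so do its iterates. In particular, membership of $\add G$ can be tested in the stable category.

(\ref{it:iota}) By Proposition \ref{prop:restriction}, $\iota U$ is a summand of a sum of copies of $\iota\rho G$. By Proposition \ref{prop:Kn} and Lemma \ref{lmm:Omega}, $\iota\rho G$ is stably a sum of copies of $G$.

(\ref{it:crit}) The condition is necessary by Proposition \ref{prop:restriction}. Conversely, if $\rho N$ is in $\add U$, then $\iota\rho N$ is in $\add G$ by (\ref{it:iota}). By Proposition \ref{prop:Kn}, so is $N$.
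\end{proof}

\section{Global dimension and the classification}

\subsection{Simple singularities}

We start with the surfaces. We will use their description as quotients, see \cite{Has} and \cite{LS}.

\begin{thm}\label{thm:quotient}
Let $R$ be a singularity \eqref{eq:ADE} of dimension two and rank $n$, with $p$ as in Theorem \ref{C}. Then $R\cong k[[u,v]]^\Gamma$ for a finite linearly reductive subgroup scheme $\Gamma$ of $SL_2$. The McKay graph of $\Gamma$ is the extended Dynkin diagram of the same type. In particular it is connected and has $n+1$ vertices.
\end{thm}

\begin{prop}\label{prop:surface}
Let $R$ be as in Theorem \ref{thm:quotient}. If $q>n$, then $F^e_*R$ is a representation generator.
\end{prop}

\begin{proof}
Let $P=k[[u,v]]$ and let $V$ be the representation spanned by $u$ and $v$. The inclusion $R\subset P$ is finite and split. So an MCM module $N$ is a summand of $\Hom_R(P,N)$. The latter is a $P$-module of depth two, hence is free over $P$. Thus $N$ is in $\add P$, and it suffices to show that $P$ is in $\add F^e_*R$. Taking $q$-th powers, we have to show that $P^q=k[[u^q,v^q]]$ is a summand of a sum of copies of $R$, as an $R^q$-module.

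Let $H$ be a graded $\Gamma$-stable complement to the ideal $(u^q,v^q)$ in $k[u,v]$. We claim that every irreducible representation $W$ of $\Gamma$ occurs in $H$. Indeed, by the description of the McKay graph, $W$ occurs in $V^{\otimes j}$ for some $j\leq n$. The exact sequences
$$0\to\Sym^{i-1}V\to V\otimes\Sym^iV\to\Sym^{i+1}V\to0$$
then show that $W$ occurs in $\Sym^iV$ for some $i\leq n$. Since $n<q$, this space is contained in $H$.

The subring $P^q$ is $\Gamma$-stable and the multiplication $P^q\otimes H\to P$ is an equivariant isomorphism. Hence $R=(P^q\otimes H)^\Gamma$. By the claim, each $(P^q\otimes W)^\Gamma$ is a summand of $R$ over the ring $(P^q)^\Gamma$. On the other hand, the isotypic decomposition writes $P^q$ as a finite direct sum of such modules. As $R^q$ is contained in $(P^q)^\Gamma$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
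Take $S=k[[x,y]]$ and $f=g$, so that $R=R_{d-1}$. By Proposition \ref{prop:surface}, $F^e_*R_1$ is a representation generator.

Let $X$ be an MCM module over the curve $R_0$, and consider the functors $\rho$ and $\iota$ for $r=1$. The object $\iota X$ is represented by a module in $\add F^e_*R_1$. Hence $\rho\iota X$ is represented by a module in $\add U$, by Proposition \ref{prop:restriction}. Now $X$ is stably a summand of $\rho\iota X$, and $\add U$ contains the free modules. So $X$ is in $\add U$.

Thus the condition in (\ref{it:crit}) of Theorem \ref{thm:criterion} is always satisfied, and $F^e_*R_r$ is a representation generator for all $r\geq2$ as well. The global dimension is given by Theorem \ref{B}.
\end{proof}

\begin{cor}
For $R$ and $p$ as in Theorem \ref{C}, the ring $D_R$ has global dimension at most $d+1$.
\end{cor}

\begin{proof}
A countable directed union of rings of global dimension at most $d$ has global dimension at most $d+1$, by \cite{Be}.
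\end{proof}

\subsection{An obstruction from almost split sequences}

Let $M$ be a module over a hypersurface $R$. The ring $\Lambda=\End_R(M)$ is Noetherian and semiperfect, and $\Hom_R(M,-)$ is an equivalence from $\add M$ to the category of projective right $\Lambda$-modules. Moreover, for $M'$ in $\add M$ and any $N$, every $\Lambda$-linear map $\Hom_R(M,M')\to\Hom_R(M,N)$ comes from a unique map $M'\to N$.

We recall Auslander's theorem on almost split sequences in the Gorenstein case, see \cite[Chapter 3]{Yo} or \cite[Chapter 13]{LW}.

\begin{thm}\label{thm:AR}
Let $R$ be a complete Gorenstein isolated singularity of dimension $d$ and let $X$ be a non-free indecomposable MCM module. There is a non-split exact sequence $0\to X\to E\to X'\to0$ with the following properties.
\begin{enumerate}
\item The module $X'$ is MCM, indecomposable and non-free, and $X'\cong\Omega^{d-2}X$ in $\sCM(R)$.
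\item Every map from $X$ to an MCM module which is not a split injection extends to $E$.
\end{enumerate}
\end{thm}

The next result holds in every characteristic. Note that $M$ is not assumed to have a free summand.

\begin{prop}\label{prop:obstruction}
Let $R$ be an isolated hypersurface singularity of dimension $d\geq2$ and let $M$ be a non-zero MCM module. If $d$ is odd, suppose that $\Omega M\cong M$ in $\sCM(R)$. If $\End_R(M)$ has finite global dimension, then $M$ is a representation generator.
\end{prop}

\begin{proof}
Since $\Omega^2\cong\mathrm{id}$, we have $\Omega^{d-2}M\cong M$ stably, for both parities of $d$. So if $X$ is a non-free indecomposable summand of $M$, then the module $X'$ of Theorem \ref{thm:AR} is a summand of $M$ too.

Let $N$ be a non-zero MCM module. The ring $R$ is a normal domain, so $\Hom_R(M,N)\neq0$. A minimal projective resolution of this module comes from a complex
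$$C:\quad 0\to M_m\overset{\alpha}{\to}M_{m-1}\to\dots\to M_0\to M_{-1}=N\to0.$$
Here $M_0,\dots,M_m$ are in $\add M$, the module $M_m$ is non-zero and $\Hom_R(M,C)$ is exact. On the punctured spectrum, $M$ is locally free of positive rank. Hence the homology of $C$ has finite length, and in particular $\alpha$ is injective. Its cokernel $K$ is zero or has depth at least $d-1\geq1$. The homology $H_{m-1}(C)$ is a submodule of finite length of $K$, so it vanishes. If $m=0$, this says that $N\cong M_0$ is in $\add M$.

Let us show that $m\geq1$ is impossible. In that case $K$ is identified with the image of $M_{m-1}$ in $M_{m-2}$. A map $M\to K$ is thus a cycle of the exact complex $\Hom_R(M,C)$, and it lifts to $M_{m-1}$. It follows that
\begin{equation}\label{eq:inj}
\alpha_*:\Ext^1_R(M',M_m)\to\Ext^1_R(M',M_{m-1})\ \text{ is injective for all }M'\text{ in }\add M.
\end{equation}
By minimality, the restriction of $\alpha$ to a non-zero summand of $M_m$ is never a split injection.

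Suppose that $M_m$ has a non-free indecomposable summand $X$. The sequence of Theorem \ref{thm:AR} defines a non-zero element of $\Ext^1_R(X',X)\subset\Ext^1_R(X',M_m)$. It is killed by $\alpha_*$, because $\alpha|_X$ extends to $E$. As $X'$ is in $\add M$, this contradicts \eqref{eq:inj}.

Therefore $M_m$ is free. But then $R$ is in $\add M$, so the complex $C$ is itself exact. The kernel of a surjection of MCM modules is MCM, hence $K$ is MCM. Since $R$ is Gorenstein, $\Ext^1_R(K,M_m)=0$. So $\alpha$ splits, contradicting minimality.
\end{proof}

\begin{cor}\label{cor:iff}
Let $R$ be an isolated hypersurface singularity of dimension $d\geq2$, in any positive characteristic. Suppose that $d$ is even or that $R$ has multiplicity two. Then $\Lambda_e(R)$ has finite global dimension if and only if $F^e_*R$ is a representation generator.
\end{cor}

\begin{proof}
By Lemma \ref{lmm:Omega}, Proposition \ref{prop:obstruction} applies to $M=F^e_*R$. The converse is Theorem \ref{B}.
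\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Assume (1). By Corollary \ref{cor:iff}, there are finitely many indecomposable MCM modules. So $R$ is simple by Theorem \ref{A}. As $p\geq7$, a simple singularity is of the form \eqref{eq:ADE}, and (3) implies (2) by Theorem \ref{C}. Clearly (2) implies (1).
\end{proof}

\subsection{Independence of the number of squares}

We now drop the hypothesis that the singularity is isolated.

\begin{defi}
Let $R$ be a hypersurface and let $G$ be an MCM module such that $R$ is in $\add G$. For an $R$-module $N$, we denote by $\pd_GN$ the projective dimension of $\Hom_R(G,N)$ over $\End_R(G)$. We set $\pd_G0=0$.
\end{defi}

This number does not change when a free module is added to $N$, and it does not increase on passing to a summand. In particular it is defined on objects of $\sCM(R)$.

\begin{lmm}\label{lmm:pd}
Let $R$ and $G$ be as above and let $N$ be an MCM module.
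\begin{enumerate}
\item\label{it:zero} We have $\pd_GN=0$ if and only if $N$ is in $\add G$.
\item\label{it:step} Let $m\geq1$. We have $\pd_GN\leq m$ if and only if there is an exact triangle $K\to G'\to N\to\Omega^{-1}K$ in $\sCM(R)$ such that $G'$ is in $\add G$, the map $\sHom(G,G')\to\sHom(G,N)$ is surjective and $\pd_GK\leq m-1$.
\item\label{it:global} The ring $\End_R(G)$ has finite global dimension if and only if $\pd_G$ is bounded on MCM modules.
\end{enumerate}
\end{lmm}

\begin{proof}
A projective cover of $\Hom_R(G,N)$ comes from a map $G'\to N$ with $G'$ in $\add G$. Since $R$ is in $\add G$, this map is surjective. Its kernel $K$ is MCM, and $\Hom_R(G,K)$ is the first syzygy of $\Hom_R(G,N)$. This syzygy vanishes only if $K=0$. This gives (\ref{it:zero}) and the direct implication in (\ref{it:step}).

Conversely, given a triangle as in (\ref{it:step}), add a free module to $G'$ so that $G'\to N$ is represented by a surjection. Its kernel is stably isomorphic to $K$. The maps $G\to N$ which factor through a free module lift to $G'$, so $\Hom_R(G,G')\to\Hom_R(G,N)$ is surjective. Thus $\pd_GN\leq\pd_GK+1$.

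In (\ref{it:global}) the condition is clearly necessary. Suppose that $\pd_G\leq m$ on MCM modules. Every $\End_R(G)$-module has a second syzygy of the form $\Hom_R(G,L)$, where $L$ is the kernel of a map in $\add G$. By \cite{AB}, there is an exact sequence $0\to Y\to N'\to L\to0$, with $N'$ MCM and $Y$ of projective dimension at most $\dim R$. For $i>0$, the functor $\Ext^i_R(G,-)$ vanishes on modules of finite projective dimension. So $\Hom_R(G,-)$ preserves the exactness of this sequence and of a free resolution of $Y$. Hence $\pd_GL\leq\max(m,\dim R+1)$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $r\geq2$. The ring $\Lambda_e(R_r)$ has finite global dimension if and only if $\End_{R_0}(U)$ does.
\end{thm}

\begin{proof}
Let $G=F^e_*R_r$. Both $G$ and $U$ have a non-zero free summand, by Theorem \ref{thm:criterion} and Lemma \ref{lmm:U}. We know that $\rho G$ is in $\add U$. By Theorem \ref{thm:criterion} and Lemma \ref{lmm:Omega}, both $\iota U$ and $\Omega^r\iota U$ are in $\add G$. We claim that
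$$\pd_U\rho N\leq\pd_GN\qquad\text{and}\qquad\pd_G\iota X\leq\pd_UX$$
for all $N$ in $\sCM(R_r)$ and all $X$ in $\sCM(R_0)$.

We prove the first inequality by induction on $m=\pd_GN$, which we may suppose finite. For $m=0$ it follows from (\ref{it:zero}) of Lemma \ref{lmm:pd}. For $m\geq1$, apply $\rho$ to a triangle as in (\ref{it:step}) of that lemma. By \eqref{eq:adj}, the map $\sHom(U,\rho G')\to\sHom(U,\rho N)$ is identified with
$$\sHom(\Omega^r\iota U,G')\to\sHom(\Omega^r\iota U,N).$$
It is surjective because $\Omega^r\iota U$ is in $\add G$. By induction $\pd_U\rho K\leq m-1$, so $\pd_U\rho N\leq m$. The second inequality is proved in the same way, using $\sHom(G,\iota-)\cong\sHom(\rho G,-)$.

By Proposition \ref{prop:Kn}, $N$ is a summand of $\iota\rho N$ and $X$ is a summand of $\rho\iota X$. The claim thus gives $\pd_GN\leq\pd_U\rho N$ and $\pd_UX\leq\pd_G\iota X$. So $\pd_G$ is bounded on MCM modules if and only if $\pd_U$ is. We conclude by (\ref{it:global}) of Lemma \ref{lmm:pd}.
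\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
The first assertion follows from Theorem \ref{thm:stable}, since $U$ does not depend on $r$. Let $f$ be a monomial in variables $x_1,\dots,x_s$. Then $R_2$ is the completion at the origin of the normal toric ring $A=k[x_1,\dots,x_s,u,v]/(f-uv)$. By \cite{FMS}, the ring $\End_A(F^e_*A)$ has finite global dimension for all large $e$. This property is preserved by localisation and completion. Hence it holds for $\Lambda_e(R_2)$, and so for $\Lambda_e(R_r)$ for all $r\geq2$.
\end{proof}

\section{Examples}

\begin{ex}
In type $A$, the exact range of $q$ can be found. Let $p$ be odd, $S=k[[x]]$ and $f=x^{n+1}$. Then $R_d$ is the singularity $A_n$ of dimension $d$. The non-free indecomposable $R_0$-modules are the $S/x^j$ with $1\leq j\leq n$. Sorting monomials by their degree modulo $q$, one sees that $S/x^j$ is a summand of $U_a$ if and only if $|a(n+1)-jq|<q$. So all of them are in $\add U$ if and only if every multiple of $q$ is congruent modulo $n+1$ to an integer of absolute value less than $q$. If $c=\gcd(q,n+1)$, this means that $(n+1)/c\leq2q/c-1$, that is $n+1<2q$.

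By Theorem \ref{thm:criterion} and Proposition \ref{prop:Kn}, this is also the condition for $F^e_*R_d$ to be a representation generator, for any $d\geq2$. By Corollary \ref{cor:iff}, the global dimension of $\Lambda_e(R_d)$ is therefore $d$ if $2q>n+1$, and is infinite otherwise.
\end{ex}

\begin{ex}
Let $p$ be odd and $r\geq2$. Theorem \ref{E} applies to the non-isolated singularities
$$D_\infty:\ x^2y+t_1^2+\dots+t_r^2\qquad\text{and}\qquad x_1x_2x_3+t_1^2+\dots+t_r^2.$$
So $\Lambda_e$ has finite global dimension for large $e$ in both cases.
\end{ex}

\begin{ex}
Let $p\geq7$. By Theorem \ref{D}, the ring $\Lambda_e$ has infinite global dimension for every $e$ for the cone over a smooth cubic threefold, and for $x^4+y^4+t_1^2+\dots+t_r^2$ with $r\geq1$.
\end{ex}

\begin{ex}\label{ex:E8}
Let $p=3$ or $5$, and let $R$ be the singularity $E_8$ of \eqref{eq:ADE}, of any dimension $d\geq2$. We show that $\Lambda_e(R)$ has infinite global dimension for all $e$. For computations of Frobenius summands of surface singularities in small characteristic, see \cite{HSY}.

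Let $l=8-p$. Then $R=R_{d-1}$ for $S=k[[z,w]]$ and $f=z^p-w^l$. Identify $F^e_*S$ with $S^{1/q}$, and set
$$u=w^{1/p},\qquad h=f^{1/p}=z-u^l,\qquad \theta=f^{1/q}.$$
We have finite extensions of regular local rings
$$S\subset B=k[[h,u]]\subset B'=k[[\theta,u]]\subset S^{1/q},$$
and each of them is free. So $U_a=S^{1/q}/(\theta^a)$ is a sum of copies of $B'/(\theta^a)$. As $h=\theta^{q/p}$, the latter is a sum of modules $T_b=B/(h^b)$ with $b\leq p$.

The module $T_1=k[[u]]$ is the normalisation of $R_0=k[[u^3,u^5]]$, and $T_b$ has rank $b$. Moreover $T_p$ is free and $\Omega T_b\cong T_{p-b}$ stably. Hence a non-free indecomposable module in $\add U$ is a summand of $T_1\oplus T_2$, or the minimal syzygy of such a summand. This leaves at most six modules. One of them is the minimal syzygy of $T_1$, which has rank two because $T_1$ needs three generators. So $\add U$ contains at most five non-free modules of rank one.

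On the other hand, consider the six $R_0$-submodules $R_0+\sum_{i\in I}ku^i$ of $k[[u]]$, for
$$I=\{7\},\ \{4,7\},\ \{2,7\},\ \{2,4,7\},\ \{1,4,7\},\ \{1,2,4,7\}.$$
Isomorphic fractional ideals have the same set of $u$-adic valuations, up to translation. So these modules are non-free and pairwise non-isomorphic, and one of them, say $X$, is not in $\add U$. Since $X$ is stably a summand of $\rho\iota X$, Proposition \ref{prop:restriction} shows that no module representing $\iota X$ is in $\add F^e_*R$. Thus $F^e_*R$ is not a representation generator, and Corollary \ref{cor:iff} applies.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AK} K. Alhazmy and M. Katzman, \emph{FFRT properties of hypersurfaces and their $F$-signature}, J. Algebra Appl. 18 (2019).

\bibitem{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

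\bibitem{Be} I. Berstein, \emph{On the dimension of modules and algebras IX. Direct limits}, Nagoya Math. J. 13 (1958), 83--84.

\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008), 2443--2484.

\bibitem{CR} J. Castillo-Rey, \emph{Limit $F$-invariants of the simple singularities and the Fermat hypersurfaces}, arXiv:2609.39133.

\bibitem{Da} H. Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010), 1021--1030.

\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

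\bibitem{FMS} E. Faber, G. Muller and K. E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. 351 (2019), 236--274.

\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem{GK} G.-M. Greuel and H. Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. 203 (1990), 339--354.

\bibitem{HM} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993), 119--135.

\bibitem{Ha} N. Hara, \emph{$F$-blowups of $F$-regular surface singularities}, Proc. Amer. Math. Soc. 140 (2012), 2215--2226.

\bibitem{HS} N. Hara and T. Sawada, \emph{Splitting of Frobenius sandwiches}, RIMS K\^oky\^uroku Bessatsu B24 (2011), 121--141.

\bibitem{HSY} N. Hara, T. Sawada and T. Yasuda, \emph{$F$-blowups of normal surface singularities}, Algebra Number Theory 7 (2013), 733--763.

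\bibitem{Has} M. Hashimoto, \emph{Classification of the linearly reductive finite subgroup schemes of $SL_2$}, Acta Math. Vietnam. 40 (2015), 527--534.

\bibitem{Iy} O. Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.

\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem{Le} G. J. Leuschke, \emph{Endomorphism rings of finite global dimension}, Canad. J. Math. 59 (2007), 332--342.

\bibitem{LW} G. J. Leuschke and R. Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem{LS} C. Liedtke and M. Satriano, \emph{On the birational nature of lifting}, Adv. Math. 254 (2014), 118--137.

\bibitem{RSV} T. Raedschelders, \v{S}. \v{S}penko and M. Van den Bergh, \emph{The Frobenius morphism in invariant theory}, Adv. Math. 348 (2019), 183--254.

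\bibitem{SVdB} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997), 32--62.

\bibitem{SV} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017), 3--67.

\bibitem{TY} Y. Toda and T. Yasuda, \emph{Noncommutative resolution, $F$-blowups and $D$-modules}, Adv. Math. 222 (2009), 318--330.

\bibitem{Yo} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

\end{thebibliography}

\end{document}
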